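\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cs}{\mathcal S}
\newcommand{\bL}{\bm L}
\newcommand{\bS}{\bm S}
\newcommand{\bA}{\bm A}
\newcommand{\ess}{\mathsf{ess}}
\newcommand{\VMO}{\mathrm{VMO}}
\newcommand{\BMO}{\mathrm{BMO}}
\renewcommand{\bar}{\overline}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Essential norm of the Leray transform]{The essential norm of the Leray transform: projective invariants and the Szeg\H{o} projection}
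\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The essential norm conjecture of Barrett and Edholm is proved for the Leray transform $\bL$ of every bounded strongly $\C$-convex hypersurface of class $C^2$, in every dimension, and for every measure whose density has logarithm in VMO. It follows from an operator identity: up to a compact error, $\bL\bL^*$ is the Szeg\H{o} projection multiplied by an explicit projective invariant. The identity also gives the essential spectra of $\bL^*\bL$ and $\bL^*-\bL$, and the high-frequency norm in the presence of a rotational symmetry. No larger family of densities that is closed under taking powers satisfies the conjecture, and the formula can fail on hypersurfaces of class $C^{1,1}$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

This article determines the Leray transform $\bL$ of a strongly $\C$-convex hypersurface, modulo compact operators, in terms of projective geometry and the Szeg\H{o} projection. Unless the contrary is stated, $\Omega\subset\C^n$, $n\ge2$, is a bounded domain whose boundary $\cs$ is strongly $\C$-convex and of class $C^2$, and $\sigma$ is surface measure on $\cs$. (Definitions are recalled in Section \ref{S:Background}.) In suitable linear coordinates on the complex tangent space at $\zeta\in\cs$, the second fundamental form is a multiple of
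\begin{equation}\label{E:Qbeta}
Q_\beta(u)=\sum_{k=1}^{n-1}\big(|u_k|^2+\beta_k\re u_k^2\big),\qquad 0\le\beta_k=\beta_k(\zeta)<1.
\end{equation}
Our results are expressed through the continuous, projectively invariant function
\begin{equation}\label{E:kappa}
\kappa(\zeta):=\prod_{k=1}^{n-1}\frac1{\sqrt[4]{1-\beta_k(\zeta)^2}}.
\end{equation}

In \cite{BarEdh24}, Barrett and Edholm treat the unbounded models $M_\gamma=\{\im\zeta_2=|\zeta_1|^\gamma\}$. They split $\bL$ into Fourier pieces $\bL_k$ and show, for all power weights, that $\|\bL_k\|$ tends to $\big(\gamma/(2\sqrt{\gamma-1})\big)^{1/2}$. This number is the constant value of $\kappa$ on $M_\gamma\setminus\{\zeta_1=0\}$. Their theorem is a model case of a conjecture, posed in \cite{BarEdh20} and restated in \cite[Section 2.3]{BarEdh24}: on a smooth bounded strongly $\C$-convex hypersurface in $\C^2$, the essential norm of $\bL$ should equal $\max\kappa$ for all measures in some natural family, which they leave unspecified. We prove the conjecture, in all dimensions:

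\begin{theorem}\label{T:Norm}
Let $\mu=w\sigma$ with $\log w\in\VMO(\cs)$. Then $\bL$ is a bounded projection on $L^2(\cs,\mu)$, and
\begin{equation}\label{E:Norm}
\|\bL\|_{L^2_\ess(\cs,\mu)}=\max_{\zeta\in\cs}\kappa(\zeta).
\end{equation}
\end{theorem}

Every continuous positive density is allowed. In particular, the theorem covers surface measure, the Leray-Levi measure, Fefferman's measure and the preferred measure of \cite{Bar16}.

Theorem \ref{T:Norm} is a consequence of a more precise statement. Let $\bL^*$ be the adjoint of $\bL$ in $L^2(\cs,\mu)$, let $\bS$ be the Szeg\H{o} projection of that space, and put $\bA=\bL^*-\bL$.

\begin{theorem}\label{T:Identity}
For $\mu$ as in Theorem \ref{T:Norm}, the operator
\[
\bL\bL^*-\kappa^2\,\bS
\]
is compact. The essential spectrum of both $\bL\bL^*$ and $\bL^*\bL$ is $\{0\}\cup\{\kappa(\zeta)^2:\zeta\in\cs\}$, and that of $\bA$ is
\[
\{0\}\cup\big\{\pm i\sqrt{\kappa(\zeta)^2-1}:\zeta\in\cs\big\}.
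\]
\end{theorem}

The high-frequency formula of \cite{BarEdh24} relies on the translations and dilations of $M_\gamma$. On a bounded hypersurface the rotations alone suffice. Write $r_\theta(z)=(e^{i\theta}z_1,z_2,\dots,z_n)$.

\begin{corollary}\label{C:HF}
In the setting of Theorem \ref{T:Norm}, suppose that $\cs$ and $\mu$ are invariant under all $r_\theta$. Let $\bL_k$ be the restriction of $\bL$ to $L^2_k=\{f\in L^2(\cs,\mu):f\circ r_\theta=e^{ik\theta}f\}$. Then
\[
\lim_{k\to+\infty}\|\bL_k\|=\max_{\cs}\kappa.
\]
\end{corollary}

We next ask whether the hypotheses can be weakened. Call $w>0$ a {\em weight} if $w$ and $1/w$ are integrable, and give the essential norm the value $\infty$ when $\bL$ is unbounded.

\begin{theorem}\label{T:Measures}
Let $w$ be a weight.
\begin{itemize}
\item[$(a)$] $\|\bL\|_{L^2_\ess(\cs,w\sigma)}\ge\max_\cs\kappa$.
\item[$(b)$] If every $w^s$, $s>0$, is a weight and $\sup_{s>0}\|\bL\|_{L^2_\ess(\cs,w^s\sigma)}<\infty$, then $\log w\in\VMO(\cs)$.
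\item[$(c)$] On the unit sphere, \eqref{E:Norm} holds for $\mu=w\sigma$ if and only if $\log w\in\VMO(\cs)$.
\end{itemize}
\end{theorem}

Thus $\max\kappa$ is the least essential norm that any weight can produce. Moreover, on each $\cs$ the densities in Theorem \ref{T:Norm} form the largest family of weights that is closed under positive powers and satisfies the conjecture.

Lanzani and Stein \cite{LanSte14} showed that $\bL$ is bounded already for boundaries of class $C^{1,1}$. In that class $\kappa$ is defined almost everywhere, but Theorem \ref{T:Norm} does not extend to it:

\begin{theorem}\label{T:C11}
There is a bounded strongly convex domain in $\C^2$ with $C^{1,1}$ boundary such that $\operatorname{ess\,sup}\kappa^2=5/4$, while $\|\bL\|^2_{L^2_\ess(\cs,\mu)}\ge45/32$ both for surface measure and for the Leray-Levi measure.
\end{theorem}

The closest earlier work is that of Barrett and Lanzani \cite[Theorems 3 and 4]{BarLan09}. They obtained \eqref{E:Norm} and the essential spectra above for $C^2$ strongly convex {\em Reinhardt} domains in $\C^2$ with continuous rotation-invariant densities. To our knowledge these were the only bounded hypersurfaces, up to projective equivalence, for which the conjecture had been verified. Among unbounded hypersurfaces, the quadrics $\{\im\zeta_2=Q_\beta(\zeta_1)\}$ were shown in \cite{BarEdh20} to have $\|\bL\|=\kappa$, and Edholm and Shelah \cite{EdhShe25} have since computed the norm on $M_\gamma$ for further measures. The present results concern bounded hypersurfaces, and they do not replace these exact computations.

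The proposal to compare $\cs$ with its osculating quadrics is due to Barrett and Edholm \cite{BarEdh20}. We carry it out by cutting $\bL$ into dyadic pieces, rescaling each piece to a quadric, and reassembling with the Cotlar-Stein lemma. On the quadric everything reduces to one Gaussian integral. That computation is akin to the comparison of vacuum states in the Heisenberg calculus (see \cite{Eps07}), but no symbolic calculus is used, and this is why two derivatives are enough. The passage to VMO densities uses the conjugation method of Coifman, Rochberg and Weiss \cite{CRW76}. It is closely related to the theorem of Duong, Lacey, Li, Wick and Wu \cite{DLLWW21} that $[b,\bL]$ is compact exactly when $b\in\VMO$. Part $(c)$ of Theorem \ref{T:Measures} has a one-variable antecedent in the work of Helson and Sarason \cite{HelSar67}.

Section \ref{S:Background} fixes definitions and lists the standard results that we quote. Section \ref{S:Geometry} contains the rescaling and the dyadic decomposition. In Section \ref{S:Model} we analyze the quadrics and prove the basic identity for the Leray-Levi measure. Section \ref{S:Measures} changes the measure and completes the proofs of Theorems \ref{T:Norm}, \ref{T:Identity} and \ref{T:Measures} and of Corollary \ref{C:HF}. The example for Theorem \ref{T:C11} is worked out in the Appendix.

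\section{Background and preliminaries}\label{S:Background}

\subsection{The Leray transform}

Let $\rho$ be twice the signed distance to $\cs$, negative on $\Omega$. It is $C^2$ near $\cs$, and $N=(\rho_{\bar\zeta_1},\dots,\rho_{\bar\zeta_n})$ is the outward unit normal. With $u\cdot v=\sum u_kv_k$, set
\begin{gather*}
\Phi(z,\zeta)=\langle\partial\rho(\zeta),\zeta-z\rangle=(\zeta-z)\cdot\bar{N(\zeta)},\\
Q_\zeta(v)=\sum\rho_{\zeta_j\bar\zeta_k}(\zeta)v_j\bar v_k+\re\sum\rho_{\zeta_j\zeta_k}(\zeta)v_jv_k.
\end{gather*}
The hypersurface is {\em strongly $\C$-convex} if each $Q_\zeta$ is positive definite on the complex tangent space $H_\zeta=\{v:v\cdot\bar{N(\zeta)}=0\}$. In that case $\Phi(z,\zeta)\ne0$ for $z\in\bar\Omega\setminus\{\zeta\}$, and every nonempty intersection of $\Omega$ with a complex line is connected and simply connected; see \cite[Section 2.5]{APS04} and \cite[Section 5.2]{Bar16}.

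The {\em Leray-Levi measure} $\lambda$ is the restriction to $\cs$ of $(2\pi i)^{-n}\partial\rho\wedge(\bar\partial\partial\rho)^{n-1}$. It is a continuous positive multiple of $\sigma$. The Leray transform is
\[
\bL f(z)=\int_\cs\frac{f(\zeta)}{\Phi(z,\zeta)^n}\,d\lambda(\zeta),\qquad z\in\Omega.
\]
It reproduces the space $\mathcal O(\bar\Omega)$ of functions holomorphic near $\bar\Omega$ \cite[Chapter IV]{Range86}. For Lipschitz $f$, the function $\bL f$ extends continuously to $\bar\Omega$ \cite{LanSte14}, and we denote its boundary values by $\bL f$ too. To say that $\bL$ is bounded on $L^2(\cs,\mu)$ means that this densely defined operator has a bounded extension. The Szeg\H{o} projection $\bS$ is the orthogonal projection onto the closure of $\mathcal O(\bar\Omega)$.

\subsection{The projective invariant}

A suitable basis of $H_\zeta$ puts $Q_\zeta$ in the form \eqref{E:Qbeta}. Then $\kappa^{-4}$ is the ratio of the determinants of $Q_\zeta$ and of the Levi form, both regarded as real quadratic forms on $H_\zeta$. Hence $\kappa$ is continuous. The function $\kappa^{-4}$ is Barrett's invariant $\varphi_\cs$ from \cite[Sections 5.1--5.2]{Bar16}. When $n=2$, $\beta_1$ is the invariant $\beta_\cs$ of \cite{BarEdh24}, so that \eqref{E:Norm} is the conjectured formula.

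\subsection{Notation and standard tools}\label{SS:Tools}

Unless another measure is indicated, norms, adjoints and integral kernels refer to $L^2(\cs,\lambda)$. An operator and its kernel share a symbol, and $\bar T$ is the operator with the conjugate kernel. We write $X\equiv Y$ when $X-Y$ is compact. Constants implied by $\lesssim$, $\approx$ and $O(\cdot)$ depend only on $\cs$.

We use Schur's test, which bounds $\|T\|^2$ by the product of $\sup_z\int|T(z,\zeta)|\,d\lambda(\zeta)$ and $\sup_\zeta\int|T(z,\zeta)|\,d\lambda(z)$. We also use the Cotlar-Stein lemma \cite[Chapter VII]{Stein93}: if $\|X_j^*X_k\|+\|X_jX_k^*\|\le c(j-k)^2$ with $c$ summable, then $\sum X_j$ converges strongly and has norm at most $\sum c(m)$.

Put
\[
d(z,\zeta)=|\Phi(z,\zeta)|+|\Phi(\zeta,z)|,\qquad B(p,r)=\{z\in\cs:d(z,p)<r\}.
\]
As recalled in Section \ref{S:Geometry}, $(\cs,d,\lambda)$ is a space of homogeneous type. Let $\langle b\rangle_B$ be the $\lambda$-average of $b$ over a ball $B$, and set
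\[
\|b\|_{\BMO}=\sup_B\big\langle|b-\langle b\rangle_B|\big\rangle_B,\qquad
\omega(b)=\limsup_{r\to0}\ \sup_{B=B(p,r)}\big\langle|b-\langle b\rangle_B|\big\rangle_B.
\]
The space $\VMO(\cs)$ consists of the integrable $b$ with $\omega(b)=0$. Besides Lebesgue's differentiation theorem, three facts about such spaces are needed.
\begin{itemize}
\item[(H1)] A Calder\'on-Zygmund operator is bounded on $L^2(v\lambda)$ whenever $[v]_{A_2}:=\sup_B\langle v\rangle_B\langle1/v\rangle_B$ is finite, with a bound depending on $v$ only through $[v]_{A_2}$ \cite{AndVag14}.
\item[(H2)] (John-Nirenberg \cite{CoiWei77}.) There are $\epsilon_0,C_0>0$ such that $[e^b]_{A_2}\le C_0$ for all real $b$ with $\|b\|_{\BMO}\le\epsilon_0$.
\item[(H3)] Each $b\in\VMO(\cs)$ is a limit of continuous functions in $\|\cdot\|_{\BMO}$; see \cite[Lemma 1.2]{KraLi01} and \cite[Section 2]{DLLWW21}.
\end{itemize}

\section{Geometry and analysis on $\cs$}\label{S:Geometry}

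\subsection{The denominator of the kernel}

Estimates like the following appear in \cite{LanSte14}. We include the short proof.

\begin{lemma}\label{L:Phi}
There is $t_0>0$ such that
\begin{equation}\label{E:Phi+t}
|\Phi(z,\zeta)+t|\ge\tfrac12\big(|\Phi(z,\zeta)|+t\big),\qquad z\in\bar\Omega,\ \zeta\in\cs,\ 0<t\le t_0.
\end{equation}
For $z,z',\zeta\in\cs$ we have $|z-\zeta|^2\lesssim d(z,\zeta)\approx|\Phi(z,\zeta)|$ and
\begin{equation}\label{E:PhiDiff}
|\Phi(z,\zeta)-\Phi(z',\zeta)|+|\Phi(\zeta,z)-\Phi(\zeta,z')|\lesssim d(z,z')+d(z,z')^{1/2}d(z,\zeta)^{1/2}.
\end{equation}
In particular, $d$ is a quasi-distance.
\end{lemma}

\begin{proof}
Strong $\C$-convexity gives $Q_\zeta(v)\ge2c|v|^2-C|v\cdot\bar{N(\zeta)}|^2$ on $\C^n$, for some $c,C>0$. By Taylor's formula,
\[
0\ge\rho(z)=-2\re\Phi(z,\zeta)+Q_\zeta(z-\zeta)+o(|z-\zeta|^2)
\]
for $z\in\bar\Omega$ near $\zeta$, uniformly in $\zeta$. Therefore
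\[
2\re\Phi+C|\Phi|^2\ge c|z-\zeta|^2
\]
near the diagonal. Since $\Phi$ has no other zeros, this holds on all of $\bar\Omega\times\cs$ once $C$ is increased. It follows that $|z-\zeta|^2\lesssim|\Phi|$, and that $|\Phi+t|^2\ge\frac12|\Phi|^2+t^2$ for $t\le t_0:=1/(2C)$. This proves \eqref{E:Phi+t}. Next,
\begin{align*}
\Phi(z',\zeta)-\Phi(z,\zeta)&=\Phi(z',z)+(z-z')\cdot\big(\bar{N(\zeta)}-\bar{N(z)}\big),\\
\Phi(\zeta,z)-\Phi(\zeta,z')&=-\Phi(z,z')+(z-\zeta)\cdot\big(\bar{N(z)}-\bar{N(z')}\big),
\end{align*}
and the last term in each line is $O(|z-z'||z-\zeta|)$. Setting $\zeta=z'$ in the second line shows that $|\Phi(z',z)|\lesssim|\Phi(z,z')|$. The remaining assertions follow.
\end{proof}

\subsection{Rescaling to a quadric}

Let $\HH=\C^{n-1}\times\R$, with points $X=(u,x)$ and $Y=(v,y)$, and with the measure $d\lambda_0=\frac{(n-1)!}{2\pi^n}\,dV(u)\,dx$. Define
\begin{equation}\label{E:PhiBeta}
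\begin{aligned}
\Phi_\beta(X,Y)&=\Psi_\beta(u,v)+i(x-y),\\
\Psi_\beta(u,v)&=\tfrac12|u|^2+\tfrac12|v|^2-u\cdot\bar v+\tfrac12\sum\beta_k(u_k-v_k)^2.
\end{aligned}
\end{equation}
Observe that $\re\Phi_\beta=\frac12Q_\beta(u-v)\ge0$.

\begin{lemma}\label{L:Scaling}
Let $p_j\to p$ in $\cs$, let $r_j\to0^+$, and put $\beta=\beta(p)$. There are embeddings $\psi_j$ into $\cs$, defined on any given compact subset of $\HH$ once $j$ is large, such that $\psi_j(0)=p_j$ and:
\begin{itemize}
\item[$(a)$] $r_j^{-1}\Phi(\psi_j(X),\psi_j(Y))\to\Phi_\beta(X,Y)$ locally uniformly;
\item[$(b)$] the density of $r_j^{-n}\psi_j^*\lambda$ with respect to $\lambda_0$ tends to $1$ locally uniformly;
\item[$(c)$] for each $M$ there is a compact $E\subset\HH$ with $B(p_j,Mr_j)\subset\psi_j(E)$ for large $j$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a linear isomorphism $J:\C^{n-1}\to H_p$ with $Q_p\circ J=Q_\beta$. Let $J_j$ be $J$ followed by the orthogonal projection onto $H_{p_j}$, so that $J_j\to J$. Set
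\[
\Lambda_j(u,u_n)=p_j+r_j^{1/2}J_ju-r_ju_nN(p_j),\qquad\rho_j=r_j^{-1}\rho\circ\Lambda_j.
\]
The first order Taylor polynomial of $\rho_j$ at $0$ is $-2\re u_n$. On compact sets, the second derivatives of $\rho_j$ in $u$ converge uniformly to those of $Q_\beta$, and the second derivatives involving $u_n$ are $O(r_j^{1/2})$. Hence
\[
\rho_j\to\rho_\beta:=Q_\beta(u)-2\re u_n\quad\text{in }C^2_{\rm loc}(\C^n).
\]
As $\Lambda_j$ is complex affine, the denominator and the Leray-Levi form built from $\rho_j$ are the pullbacks of $r_j^{-1}\Phi$ and $r_j^{-n}\lambda$.

Parametrize $\{\rho_\beta=0\}$ by $u_n=\frac12|u|^2+\frac12\sum\beta_ku_k^2+ix$. In these coordinates the Leray-Levi measure of $\rho_\beta$ is $\lambda_0$, and its denominator is
\[
\sum(\bar v_k+\beta_kv_k)(v_k-u_k)-(v_n-u_n)=\Phi_\beta(X,Y).
\]
By the implicit function theorem, adjusting only $\re u_n$ gives parametrizations of $\{\rho_j=0\}$ that converge to this one in $C^2_{\rm loc}$. They cover the part of $\{\rho_j=0\}$ in any fixed compact set when $j$ is large. Composing them with $\Lambda_j$ defines $\psi_j$ and gives $(a)$ and $(b)$.

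If $z=\Lambda_j(u,u_n)\in B(p_j,Mr_j)$, then $r_j|u_n|=|\Phi(z,p_j)|<Mr_j$ and $r_j|u|^2\lesssim|z-p_j|^2\lesssim Mr_j$. This gives $(c)$.
\end{proof}

By the lemma, $r_j^{-n}\lambda(B(p_j,r_j))$ stays away from $0$ and $\infty$ along every such sequence. Compactness of $\cs$ therefore gives $\lambda(B(p,r))\approx r^n$ for $0<r\le1$. Put
\[
\Theta_t(z,\zeta)=\frac t{(t+d(z,\zeta))^{n+1}}.
\]
Summing over dyadic annuli, we find for $t\le t_0$, $\eta\in\{0,\frac12\}$ and $M\ge1$ that
\begin{equation}\label{E:Theta}
\int_\cs\Theta_t(z,\zeta)\,d(z,\zeta)^\eta\,d\lambda(\zeta)\lesssim t^\eta,\qquad
\int_{d(z,\zeta)\ge Mt}\Theta_t(z,\zeta)\,d\lambda(\zeta)\lesssim\frac1M.
\end{equation}
For any $\xi$, one of $d(z,\xi)$ and $d(\xi,\zeta)$ is $\gtrsim d(z,\zeta)$. Consequently
\begin{equation}\label{E:ThetaConv}
\int_\cs\Theta_t(z,\xi)\Theta_t(\xi,\zeta)\,d\lambda(\xi)\lesssim\Theta_t(z,\zeta).
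\end{equation}

\subsection{Dyadic decomposition}

For $0<t\le t_0$, let $P_t$ be the operator with kernel $(\Phi+t)^{-n}$. By \eqref{E:Phi+t}, it takes values in $\mathcal O(\bar\Omega)$. For $z,\zeta\in\cs$,
\[
\Phi(z-tN(z),\zeta)=\Phi(z,\zeta)+t+O\big(t\,d(z,\zeta)^{1/2}\big),
\]
and $t\,d^{1/2}\le t^{1/2}(t+d)$. So for small $t$ the kernels $\Phi(z-tN(z),\zeta)^{-n}$ and $P_t(z,\zeta)$ differ by $O(\Theta_t\,d^{1/2})$, and \eqref{E:Theta} gives
\begin{equation}\label{E:PtL}
|P_tf(z)-\bL f(z-tN(z))|\lesssim t^{1/2}\|f\|_\infty.
\end{equation}
In particular, $P_tf\to\bL f$ uniformly on $\cs$ when $f$ is Lipschitz. Set
\[
t_j=2^{-j}t_0,\qquad T_0=P_{t_0},\qquad T_j=P_{t_j}-P_{2t_j}\quad(j\ge1),
\]
and let $T_j^\#$ stand for any of $T_j$, $T_j^*$, $\bar{T_j}$, $\bar{T_j}^{\,*}$.

\begin{lemma}\label{L:Kernels}
With $t=t_j$, the following estimates hold on $\cs$:
\begin{itemize}
\item[$(a)$] $|T_j^\#(z,\zeta)|\lesssim\Theta_t(z,\zeta)$;
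\item[$(b)$] $|T_j^\#(z,\zeta)-T_j^\#(z',\zeta)|\lesssim\big(d(z,z')/t\big)^{1/2}\big(\Theta_t(z,\zeta)+\Theta_t(z',\zeta)\big)$;
\item[$(c)$] $|T_j^\#1|\lesssim t^{1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Each kernel is $C^1$, so finitely many $j$ may be ignored. We have $T_j=n\int_t^{2t}(\Phi+s)^{-n-1}ds$, and $(a)$ follows from \eqref{E:Phi+t}.

Fix a small $c>0$. When $d(z,z')\ge ct$, part $(b)$ follows from $(a)$. Otherwise the left side of \eqref{E:PhiDiff} is $O\big(d(z,z')^{1/2}(t+d(z,\zeta))^{1/2}\big)$. This is small compared with $t+d(z,\zeta)$, so $(b)$ follows from the mean value theorem.

Since $\bL1=1$, \eqref{E:PtL} gives $(c)$ for $T_j$ and its conjugate. For the other two operators, fix $a\in\Omega$ and put $h=\Phi(a,\cdot)^{-n}$, a nonvanishing $C^1$ function on $\cs$. The function $g=T_j(\cdot,\zeta)$ lies in $\mathcal O(\bar\Omega)$, so $\int gh\,d\lambda=g(a)=O(t)$. Thus, by \eqref{E:Theta},
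\[
\Big|h(\zeta)\int g\,d\lambda\Big|\le|g(a)|+\int|g|\,|h-h(\zeta)|\,d\lambda\lesssim t^{1/2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{P:Orth}
For all $i,j\ge0$ and all Lipschitz $\phi$,
\begin{equation}\label{E:Orth}
\|T_j^\#\|\lesssim1,\qquad\|T_i^\#T_j^\#\|\lesssim2^{-|i-j|/2},\qquad\|[\phi,T_j^\#]\|\lesssim\Lip(\phi)\,2^{-j/2}.
\end{equation}
The series $\sum T_j$ and $\sum T_j^*$ converge strongly to $\bL$ and $\bL^*$. The operator $\bL$ is a bounded projection onto the closure of $\mathcal O(\bar\Omega)$, and $[\phi,\bL]$ is compact for every continuous $\phi$.
\end{proposition}

\begin{proof}
The first and third estimates follow from Schur's test, Lemma \ref{L:Kernels}$(a)$ and \eqref{E:Theta}. In the second we may assume $i\ge j$, by passing to adjoints. The kernel of the product is
\[
\int T_i^\#(z,\xi)\big[T_j^\#(\xi,\zeta)-T_j^\#(z,\zeta)\big]d\lambda(\xi)+(T_i^\#1)(z)\,T_j^\#(z,\zeta).
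\]
By Lemma \ref{L:Kernels} and \eqref{E:Theta}, the integral of its absolute value in either variable is $O((t_i/t_j)^{1/2})$. Schur's test applies again.

The Cotlar-Stein lemma now gives strong convergence of both series. The partial sums of $\sum T_j$ are the $P_{t_j}$, so the sum is $\bL$. These partial sums map into $\mathcal O(\bar\Omega)$, on which $\bL$ is the identity. This identifies $\bL$ as a projection with the stated range. For Lipschitz $\phi$, the series $[\phi,\bL]=\sum[\phi,T_j]$ of compact operators converges in norm. The continuous case follows by approximation.
\end{proof}

By Lemma \ref{L:Phi}, the kernel $\Phi^{-n}$ is $O(d^{-n})$ and satisfies the standard H\"older estimate with exponent $\frac12$ in each variable. Thus $\bL$ is a Calder\'on-Zygmund operator, as was proved in \cite{LanSte14}.

\section{Analysis of the model operators}\label{S:Model}

\subsection{Fourier transforms}

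Fix $p\in\cs$ and put $\beta=\beta(p)$. For $s>0$, let $K_s=(\Phi_\beta+s)^{-n}$, a kernel on $(\HH,\lambda_0)$. In either variable, the set $\{|\Phi_\beta|<r\}$ has measure $c_\beta r^n$, where $c_\beta$ is bounded uniformly in $p$. Since $\re\Phi_\beta\ge0$, integrating the derivative in $s$ gives
\begin{equation}\label{E:Klog}
\int_\HH|K_s-K_{s'}|\,d\lambda_0\lesssim\log(s'/s),\qquad0<s<s',
\end{equation}
in either variable.

Call a finite sum $a(\tau)=\sum c_me^{-s_m\tau}$ a {\em symbol} if $s_m>0$, $c_m\in\R$ and $a(0)=0$. Put $\Op(a)=\sum c_mK_{s_m}$. By \eqref{E:Klog}, this is a bounded operator on $L^2(\HH,\lambda_0)$.

\begin{proposition}\label{P:Model}
For any symbols $a,b,c$,
\begin{gather*}
\Op(a)\Op(b)^*\Op(c)=\kappa(p)^2\Op(abc),\\
\Op(a)\,\bar{\Op(b)}=\Op(a)^*\,\bar{\Op(b)}=0.
\end{gather*}
\end{proposition}

\begin{proof}
The formula $(n-1)!\,W^{-n}=\int_0^\infty\tau^{n-1}e^{-\tau W}d\tau$, valid for $\re W>0$, shows that the kernel of $\Op(a)$ with respect to $dV(v)\,dy$ is
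\[
\frac1{2\pi}\int_0^\infty a(\tau)E_\tau(u,v)\,e^{-i\tau(x-y)}\,d\tau,\qquad E_\tau(u,v):=\Big(\frac\tau\pi\Big)^{n-1}e^{-\tau\Psi_\beta(u,v)}.
\]
After a Fourier transform in $x$, the operator $\Op(a)$ therefore acts on $L^2(\C^{n-1})$ as $a(\tau)E_\tau$ at frequencies $\tau>0$, and as $0$ at frequencies $\tau<0$. Conjugation reverses the sign of the frequency. This proves the second line. For the first, it suffices to show that $E_\tau E_\tau^*E_\tau=\kappa(p)^2E_\tau$.

We have $|E_\tau(u,v)|=(\tau/\pi)^{n-1}e^{-\tau Q_\beta(u-v)/2}$. So $E_\tau$ is bounded, and
\begin{equation}\label{E:Gauss}
(E_\tau E_\tau^*)(u,u)=\Big(\frac\tau\pi\Big)^{2n-2}\int_{\C^{n-1}}e^{-\tau Q_\beta(v)}\,dV(v)=\kappa(p)^2\Big(\frac\tau\pi\Big)^{n-1}.
\end{equation}
By \eqref{E:PhiBeta}, the function $e^{\tau|u|^2/2}E_\tau(u,v)$ is entire in $u$. Hence
\[
e^{\tau(|u|^2+|u'|^2)/2}(E_\tau E_\tau^*)(u,u')
\]
is holomorphic in $u$ and antiholomorphic in $u'$. Such a function is determined by its values for $u=u'$, so by \eqref{E:Gauss} it equals $\kappa(p)^2(\tau/\pi)^{n-1}e^{\tau u\cdot\bar{u'}}$.

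This says that $E_\tau E_\tau^*=\kappa(p)^2\Pi_\tau$. Here $\Pi_\tau$ is the orthogonal projection onto the Fock space of square integrable functions $e^{-\tau|u|^2/2}F(u)$ with $F$ entire \cite[Chapter 1]{Folland89}. The range of $E_\tau$ lies in that space, so $\Pi_\tau E_\tau=E_\tau$, and the proof is complete.
\end{proof}

\subsection{High frequency limits}

Let $j\to\infty$ along a subsequence, let $p_j\to p$, and take $\psi_j$ from Lemma \ref{L:Scaling} with $r_j=t_j$. For continuous kernels $R_j$ on $\cs$ and $R$ on $\HH$, write $R_j\leadsto R$ if $|R_j|\le C\Theta_{t_j}$ for some fixed $C$ and
\[
t_j^nR_j(\psi_j(X),\psi_j(Y))\to R(X,Y)\quad\text{locally uniformly}.
\]
This relation respects linear combinations, adjoints and conjugation.

\begin{lemma}\label{L:Limit}
If $R_j\leadsto R$ and $R_j'\leadsto R'$, then the composed operators satisfy $R_jR_j'\leadsto RR'$. Furthermore,
\[
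\int_\cs|R_j(p_j,\zeta)|\,d\lambda(\zeta)\to\int_\HH|R(0,Y)|\,d\lambda_0(Y).
\]
\end{lemma}

\begin{proof}
The size bound for $R_jR_j'$ is \eqref{E:ThetaConv}. The limits $R$ and $R'$ are bounded by a multiple of $(1+|\Phi_\beta|)^{-n-1}$. Let $X,Y$ range over a compact set, and consider
\[
t_j^n\int_\cs R_j(\psi_j(X),\xi)\,R_j'(\xi,\psi_j(Y))\,d\lambda(\xi).
\]
The quantity $t_j^n|R_j'|$ is bounded. By \eqref{E:Theta} and Lemma \ref{L:Scaling}$(c)$, the contribution of $\cs\setminus\psi_j(E)$ is as small as we wish for all large $j$, provided that the compact set $E$ is large. The same is true of the contribution of $\HH\setminus E$ to $RR'$. On $\psi_j(E)$ we change variables and pass to the limit uniformly, using Lemma \ref{L:Scaling}$(b)$. The last assertion is proved in the same way.
\end{proof}

For $j>\ell\ge1$, put
\[
U_j=U_{j,\ell}=\sum_{|i-j|\le\ell}T_i=P_{2^{-\ell}t_j}-P_{2^{\ell+1}t_j}.
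\]

\begin{proposition}\label{P:HF}
As $j\to\infty$,
\[
\|(\bL\bL^*-\kappa^2)T_j\|\to0,\qquad\|\bL\bar{T_j}\|+\|\bL^*\bar{T_j}\|\to0.
\]
\end{proposition}

\begin{proof}
Taking the geometric mean of two bounds from \eqref{E:Orth}, we obtain
\begin{equation}\label{E:Triple}
\|T_iT_m^*T_j\|\lesssim2^{-(|i-m|+|m-j|)/4}.
\end{equation}
Summation gives $\|\bL\bL^*T_j-U_jU_j^*T_j\|\lesssim2^{-\ell/8}$. Fix $\ell$, and put $R_j=U_jU_j^*T_j-\kappa^2T_j$.

Choose $p_j$ to maximize $\int|R_j(p_j,\zeta)|\,d\lambda(\zeta)$. Pass to a subsequence along which these maxima tend to their upper limit and $p_j\to p$. With $\delta=2^{-\ell}$ and $D=2^{\ell+1}$, Lemma \ref{L:Scaling}$(a)$ shows that
\[
T_j\leadsto\Op(c),\quad U_j\leadsto\Op(a),\qquad c(\tau)=e^{-\tau}-e^{-2\tau},\quad a(\tau)=e^{-\delta\tau}-e^{-D\tau}.
\]
Since $\kappa$ is continuous, Lemma \ref{L:Limit} and Proposition \ref{P:Model} give $R_j\leadsto\kappa(p)^2\Op((a^2-1)c)$. Writing $M_s=K_{1+s}-K_{2+s}$, we have
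\[
\Op((a^2-1)c)=(M_{2\delta}-M_0)-2M_{\delta+D}+M_{2D}.
\]
By \eqref{E:Klog}, each of the three terms has $L^1$ norm $O(2^{-\ell})$. Thus
\[
\limsup_{j\to\infty}\ \sup_z\int|R_j(z,\zeta)|\,d\lambda(\zeta)\lesssim2^{-\ell}.
\]
The integrals in the other variable are $O(\ell^2)$, by Lemma \ref{L:Kernels}$(a)$. Schur's test now yields
\[
\limsup_{j\to\infty}\|(\bL\bL^*-\kappa^2)T_j\|\lesssim2^{-\ell/8}+\ell\,2^{-\ell/2},
\]
and we let $\ell\to\infty$.

For the second assertion, \eqref{E:Orth} shows that $\bL\bar{T_j}$ and $\bL^*\bar{T_j}$ are within $O(2^{-\ell/2})$ of $U_j\bar{T_j}$ and $U_j^*\bar{T_j}$. By Proposition \ref{P:Model}, all rescaled limits of the latter two products vanish. The argument just given shows that their norms tend to $0$.
\end{proof}

\subsection{The identity for the Leray-Levi measure}

\begin{theorem}\label{T:Triple}
On $L^2(\cs,\lambda)$ we have $\bL\bL^*\bL\equiv\kappa^2\bL$.
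\end{theorem}

\begin{proof}
Let $0<\epsilon<1$, and choose a real Lipschitz function $\phi$ with $|\phi-\kappa^2|\le\epsilon$. Put
\[
V_j=(\bL^*-\phi)T_j,\qquad Y_j=\bL V_j=\bL(\bL\bL^*-\phi)T_j.
\]
Each $Y_j$ is compact, and $\sum Y_j=\bL\bL^*\bL-\bL\phi\bL$ strongly. By Proposition \ref{P:HF}, there is $j_0$ such that $\|Y_j\|\lesssim\epsilon$ for $j\ge j_0$. Increase $j_0$ so that $\Lip(\phi)2^{-j_0/4}\le1$. From now on $j,k\ge j_0$, and the implied constants are independent of $\epsilon$.

From \eqref{E:Orth} we have at once $\|Y_jY_k^*\|\lesssim2^{-|j-k|/2}$. To estimate $Y_j^*Y_k$, first note that $\|T_i\bL^*T_j\|\lesssim2^{-|i-j|/8}$ by \eqref{E:Triple}. Commuting $\phi$ past the factor with the larger index gives
\[
\|T_i\phi T_j\|\lesssim2^{-|i-j|/2}+\Lip(\phi)2^{-\max(i,j)/2}\lesssim2^{-|i-j|/4},
\]
because $\max(i,j)\ge\frac12(j+|i-j|)$. Hence $\|T_iV_j\|\lesssim2^{-|i-j|/8}$ for all $i\ge0$.

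Now expand $Y_j^*Y_k=\sum_{i,m}V_j^*T_i^*T_mV_k$. Each term can be bounded using any one of its three adjacent pairs of factors. The geometric mean of the three bounds gives
\[
\|Y_j^*Y_k\|\lesssim\sum_{i,m}2^{-(|j-i|+|i-m|+|m-k|)/24}\lesssim2^{-|j-k|/48}.
\]
Altogether,
\[
\|Y_j^*Y_k\|+\|Y_jY_k^*\|\lesssim\min\big(\epsilon^2,2^{-|j-k|/48}\big)\le\epsilon\,2^{-|j-k|/96}.
\]
By the Cotlar-Stein lemma, $\|\sum_{j\ge j_0}Y_j\|\lesssim\epsilon^{1/2}$. Since $\bL\phi\bL\equiv\phi\bL$, the essential norm of $\bL\bL^*\bL-\kappa^2\bL$ is $O(\epsilon^{1/2})$ for every $\epsilon$.
\end{proof}

\section{Modified measures and related operators}\label{S:Measures}

\subsection{Densities with logarithm in VMO}

The density of $\lambda$ with respect to $\sigma$ is continuous and positive. So the measures in Theorem \ref{T:Norm} are exactly those of the form $\mu=e^b\lambda$ with real $b\in\VMO(\cs)$. Multiplication by $e^{b/2}$ is a unitary map from $L^2(\mu)$ to $L^2(\lambda)$, and it carries $\bL$ to $G=e^{b/2}\bL e^{-b/2}$.

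\begin{proposition}\label{P:VMO}
The operator $G$ is bounded, and $G\equiv\bL$.
\end{proposition}

\begin{proof}
Let $0<\eta<\epsilon_0/2$. By (H3), $b=b_0+b_1$ with $b_0$ real and continuous and $\|b_1\|_{\BMO}\le\eta$. By (H1) and (H2), the operators
\[
G_\tau=e^{\tau b_1/2}\bL e^{-\tau b_1/2},\qquad\tau\in\C,\quad|\tau|<\epsilon_0/\eta,
\]
have norm $O(1)$. They depend holomorphically on $\tau$, as one sees by testing against bounded functions supported where $b_1$ is bounded. The Schwarz lemma gives $\|G_1-\bL\|\lesssim\eta$.

Let $\phi$ be continuous. For imaginary $\tau$, the commutator $[\phi,G_\tau]$ is unitarily equivalent to the compact operator $[\phi,\bL]$. Its image in the Calkin algebra is holomorphic in $\tau$, and therefore vanishes identically. It follows that $G=e^{b_0/2}G_1e^{-b_0/2}\equiv G_1$. So $G-\bL$ has essential norm $O(\eta)$ for every small $\eta$.
\end{proof}

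Since $P_tf\to\bL f$ uniformly for Lipschitz $f$, the bounded operator $\bL$ on $L^2(\mu)$ is again a projection onto the closure of $\mathcal O(\bar\Omega)$.

\subsection{Proofs of Theorems \ref{T:Norm} and \ref{T:Identity}}\label{SS:Proofs}

For any of our measures, $\bL\bS=\bS$ and $\bS\bL=\bL$. These relations give the Kerzman-Stein formula \cite{KerSte78}
\begin{equation}\label{E:KS}
\bS=\bL(I-\bA)^{-1},
\end{equation}
where $I-\bA$ is invertible because $\bA$ is anti-self-adjoint. By Proposition \ref{P:VMO} and \eqref{E:KS}, multiplication by $e^{b/2}$ carries the operators $\bL$, $\bL^*$ and $\bS$ of $L^2(\mu)$ to compact perturbations of the corresponding operators of $L^2(\lambda)$. It also commutes with $\kappa^2$. We may therefore assume that $\mu=\lambda$.

Multiply the identity in Theorem \ref{T:Triple} on the right by $\bS$. Since $\bL\bS=\bS$ and $\bL^*\bS=(\bS\bL)^*=\bL^*$, the result is
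\[
\bL\bL^*\equiv\kappa^2\bS.
\]

We turn to the spectra. Let $H$ be the range of $\bL$. By \eqref{E:KS} and Proposition \ref{P:Orth}, $\bS$ commutes with continuous functions modulo compact operators. So if $s\notin\kappa^2(\cs)$, then $\bS(\kappa^2-s)^{-1}$ inverts $\bL\bL^*-s$ on $H$ modulo compact operators.

For the opposite inclusion, fix $p\in\cs$. If $c$ is small, then $t_j^nT_j(z,\zeta)$ is close to $1-2^{-n}$ for $z,\zeta\in B(p,ct_j)$. Let $\chi_j$ be $t_j^{-n/2}$ times the indicator function of this ball. Then $\|\chi_j\|\approx1$ and $\|T_j\chi_j\|\approx1$. The unit vectors $g_j=T_j\chi_j/\|T_j\chi_j\|\in H$ satisfy
\begin{equation}\label{E:gj}
|g_j|\lesssim t_j^{n/2}\Theta_{t_j}(\cdot,p).
\end{equation}
They concentrate at $p$ and tend weakly to $0$. Proposition \ref{P:HF} gives
\begin{equation}\label{E:Weyl}
\|(\bL\bL^*-\kappa(p)^2)g_j\|\to0,\qquad\|\bL\bar{g_j}\|+\|\bL^*\bar{g_j}\|\to0.
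\end{equation}
By Weyl's criterion, the essential spectrum of $\bL\bL^*|_H$ is exactly $\kappa^2(\cs)$, and $0$ lies in the essential spectra of $\bL\bL^*$, $\bL^*\bL$ and $\bA$.

Relative to $H\oplus H^\perp$, we can write
\begin{equation}\label{E:Blocks}
\bL=\begin{pmatrix}I&K\\0&0\end{pmatrix},\qquad
\bL\bL^*=\begin{pmatrix}I+KK^*&0\\0&0\end{pmatrix},\qquad
\bA=\begin{pmatrix}0&-K\\K^*&0\end{pmatrix}.
\end{equation}
Products $XX^*$ and $X^*X$ have the same nonzero essential spectrum. This settles $\bL\bL^*$ and $\bL^*\bL$. For $\bA$, note in addition that $-\bA^2=KK^*\oplus K^*K$, and that conjugation by $I\oplus(-I)$ changes the sign of $\bA$. Finally, $\|\bL\|_\ess^2=\|\bL\bL^*\|_\ess=\max\kappa^2$. \qed

\begin{remark}
It follows that $\bA$ is compact, or equivalently that $\bL\equiv\bS$, if and only if all $\beta_k$ vanish identically. A smooth hypersurface with this property is locally projectively equivalent to the sphere, by work of Jensen, Detraz-Tr\'epreau and Bolt; see \cite[Section 5.2]{Bar16} and \cite{Bol08}. The Reinhardt case in $\C^2$ is in \cite{BarLan09}. $\lozenge$
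\end{remark}

\subsection{Proof of Corollary \ref{C:HF}}

Norms and adjoints in this subsection refer to $L^2(\mu)$. The mutually orthogonal spaces $L^2_k$ are preserved by $\bL$ and $\bL^*$. Any sequence of unit vectors $f_k\in L^2_k$ tends weakly to $0$, so $\limsup\|\bL_k\|\le\max\kappa$ by Theorem \ref{T:Norm}.

Now take $p\in\cs$ with $p_1\ne0$, and let $O$ be its orbit under the rotations. Write
\[
\Phi(r_\theta z,p)=\alpha(z)-e^{i\theta}z_1\bar{N_1(p)},
\]
where $\alpha$ is affine and independent of $z_1$. For $z\in\bar\Omega$, the left side vanishes for some $\theta$ exactly when $z\in O$, and then only for one $\theta$ modulo $2\pi$. Hence $|\alpha(z)|=|z_1N_1(p)|$ exactly on $O$, where the common value is nonzero.

The slices of $\Omega$ in the $z_1$ direction are rotation-invariant and simply connected, so they are discs centered at $0$. The connected set $\bar\Omega\setminus O$ thus contains points with $z_1=0$, and consequently $|\alpha(z)|>|z_1N_1(p)|$ throughout it. Therefore $F=z_1\bar{N_1(p)}/\alpha$ belongs to $\mathcal O(\bar\Omega)$, with $|F|=1$ on $O$ and $|F|<1$ elsewhere in $\bar\Omega$.

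The holomorphic unit vectors $f_k=F^k/\|F^k\|\in L^2_k$ concentrate on $O$, where $\kappa=\kappa(p)$. By Theorem \ref{T:Identity},
\[
\|\bL_k\|^2\ge\langle\bL\bL^*f_k,f_k\rangle=\langle\kappa^2f_k,f_k\rangle+o(1)\to\kappa(p)^2.
\]
The points $p$ considered are dense in $\cs$, and the corollary follows. \qed

\subsection{General weights: proof of Theorem \ref{T:Measures}}

We work with $\mu=w\lambda$ in place of $w\sigma$. In part $(a)$ this only renames the weight. In part $(b)$ it changes the essential norms by a factor bounded independently of $s$. In part $(c)$ the two measures are proportional. We may assume that $\bL$ is bounded on $L^2(\mu)$, and we denote its essential norm there by $e(w)$. Thus
\begin{equation}\label{E:WeakNull}
\|\bL f_j\|_\mu\le e(w)\|f_j\|_\mu+o(1)\quad\text{whenever $f_j\to0$ weakly in $L^2(\mu)$.}
\end{equation}

{\em Part $(a)$.} Let $p$ be a Lebesgue point of both $w$ and $1/w$. Summing over dyadic annuli gives
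\begin{equation}\label{E:Leb}
\int\Theta_t(\zeta,p)\,|w(\zeta)^{\pm1}-w(p)^{\pm1}|\,d\lambda(\zeta)\to0\quad\text{as }t\to0.
\end{equation}
Take $g_j$ from Section \ref{SS:Proofs}, fix $\ell$, and let $f_j=U_j^*g_j$, a $C^1$ function. As before, unmarked norms and adjoints refer to $\lambda$. By \eqref{E:Orth}, $\|f_j-\bL^*g_j\|\lesssim2^{-\ell/2}$. By \eqref{E:Weyl}, $\|\bL^*g_j\|\to\kappa(p)$. So, up to errors $O(2^{-\ell/2})+o(1)$, the quantities $\|f_j\|$ and $\langle\bL f_j,g_j\rangle$ equal $\kappa(p)$ and $\kappa(p)^2$.

From \eqref{E:gj} and \eqref{E:ThetaConv} we have $|f_j|^2+|g_j|^2\le C_\ell\,\Theta_{t_j}(\cdot,p)$. Therefore \eqref{E:Leb} gives
\[
\|f_j\|_\mu^2=w(p)\|f_j\|^2+o(1),\qquad\int|g_j|^2w^{-1}d\lambda=w(p)^{-1}+o(1).
\]
The $f_j$ are bounded in $L^2(\mu)$ and tend uniformly to $0$ outside each neighborhood of $p$, so they tend weakly to $0$. By Cauchy-Schwarz and \eqref{E:WeakNull},
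\[
|\langle\bL f_j,g_j\rangle|\le\|\bL f_j\|_\mu\Big(\int|g_j|^2w^{-1}d\lambda\Big)^{1/2}\le e(w)\|f_j\|+o(1).
\]
Letting $j\to\infty$ and then $\ell\to\infty$, we get $\kappa(p)\le e(w)$. Lebesgue points are dense and $\kappa$ is continuous, so $(a)$ follows.

\smallskip
{\em Part $(b)$.} Put $b=\log w$. We prove that
\begin{equation}\label{E:cosh}
e(w)^4\gtrsim\cosh\omega(b).
\end{equation}
Applied to $w^s$ as $s\to\infty$, this forces $\omega(b)=0$.

Fix a large $M$. To each small ball $B=B(p,r)$ attach a ball $B'=B(q,r)$ with $d(p,q)=Mr$. By \eqref{E:PhiDiff}, $\Phi=\Phi(p,q)(1+O(M^{-1/2}))$ on $B\times B'$. So there is a unimodular constant $\nu$ with
\begin{equation}\label{E:Sign}
\re(\nu\,\Phi^{-n})\gtrsim r^{-n}\quad\text{on }B\times B'.
\end{equation}
The same holds on $B'\times B$, with another $\nu$.

Let $f$ equal $1/w$ on $B'$ and $0$ elsewhere. On $B$, the function $\bL f$ is given by the kernel $\Phi^{-n}$, as one sees by approximating $f$ in $L^2(\mu)\subset L^1(\lambda)$. By \eqref{E:Sign}, $|\bL f|\gtrsim\langle1/w\rangle_{B'}$ on $B$, and so
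\[
\|\bL f\|_\mu^2\gtrsim\langle w\rangle_B\langle1/w\rangle_{B'}\,\|f\|_\mu^2.
\]
As $r\to0$, the normalized functions $f/\|f\|_\mu$ tend weakly to $0$. Apply \eqref{E:WeakNull}, repeat with $B$ and $B'$ exchanged, and multiply the two inequalities. Since $\langle w\rangle_{B'}\langle1/w\rangle_{B'}\ge1$, we obtain
\[
\limsup_{r\to0}\ \sup_{B=B(p,r)}\langle w\rangle_B\langle1/w\rangle_B\lesssim e(w)^4.
\]
The product $\langle w\rangle_B\langle1/w\rangle_B$ is the average of $\cosh(b(z)-b(\zeta))$ over $B\times B$. By Jensen's inequality it is at least $\cosh\langle|b-\langle b\rangle_B|\rangle_B$. This proves \eqref{E:cosh}.

\smallskip
{\em Part $(c)$.} Here $\kappa\equiv1$, and one direction is Theorem \ref{T:Norm}. Suppose that $e(w)=1$. Then the block $K$ in \eqref{E:Blocks}, formed in $L^2(\mu)$, is compact. Hence $G-G^*$ is compact, where $G=w^{1/2}\bL w^{-1/2}$. On the sphere $\Phi(z,\zeta)=1-z\cdot\bar\zeta$, so the kernel of $G-G^*$ on $B\times B'$ is
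\[
2\sinh\Big(\frac{b(z)-b(\zeta)}2\Big)\,\Phi(z,\zeta)^{-n}.
\]
We use the median argument familiar from commutator estimates (see \cite{DLLWW21}). Let $m$ be a median of $b$ on $B'$, and set $E=B\cap\{b\ge m\}$ and $E'=B'\cap\{b\le m\}$. Then $\lambda(E')\gtrsim r^n$, and \eqref{E:Sign} gives
\[
\int_E(b-m)\,d\lambda\lesssim\big|\langle(G-G^*)\mathbf 1_{E'},\mathbf 1_E\rangle\big|.
\]
By compactness, the right side is $o(r^n)$ uniformly in $p$. Reversing the inequalities that define $E$ and $E'$ controls the rest of $B$. Thus $\langle|b-m|\rangle_B\to0$ uniformly, and $\omega(b)=0$. \qed

\appendix
\section{A hypersurface of class $C^{1,1}$}

We prove Theorem \ref{T:C11}, using the parametrization of Reinhardt domains from \cite{BarLan09}. Let $a(s)$ equal $a_-=\frac15$ on $(\frac14,\frac12)$, $a_+=\frac45$ on $(\frac12,\frac34)$, and $\frac12$ elsewhere in $[0,1]$. Put
\[
r_1(s)=\exp\Big(-\int_s^1\frac{a(t)}t\,dt\Big),\qquad r_2(s)=\exp\Big(-\int_0^s\frac{a(t)}{1-t}\,dt\Big),
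\]
and let $\cs=\{(r_1(s)e^{i\theta_1},r_2(s)e^{i\theta_2})\}$.

Over each of the four intervals on which $a$ is constant, $\cs$ is part of a hypersurface $\{c_1|\zeta_1|^{1/a}+c_2|\zeta_2|^{1/a}=1\}$. The two pieces that meet the axes are parts of ellipsoids, so each piece is smooth and strongly convex up to its edges. The normal direction $(s/r_1,(1-s)/r_2)$ to the profile curve is continuous in $s$. Hence $\cs$ bounds a strongly convex domain of class $C^{1,1}$. On each piece $\beta_1=|1-2a|$; see the examples in \cite[Section 5]{Bar16}. So $\beta_1$ takes only the values $0$ and $\frac35$, and $\operatorname{ess\,sup}\kappa^2=\frac54$.

Here $\partial\rho/\langle\partial\rho,\zeta\rangle=s\,d\zeta_1/\zeta_1+(1-s)\,d\zeta_2/\zeta_2$, which restricts to $i(s\,d\theta_1+(1-s)\,d\theta_2)$ on $\cs$. Therefore, as in \cite{BarLan09},
\[
\bL f(z)=\frac1{4\pi^2}\int\frac{f(\zeta)\,ds\,d\theta_1\,d\theta_2}{\big(1-sz_1/\zeta_1-(1-s)z_2/\zeta_2\big)^2}.
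\]
Set $u=r_1r_2$, $v=s(1-s)/u$ and $I_k=\int_0^1(s(1-s))^kds=k!^2/(2k+1)!$. Expanding the kernel in a power series shows that
\[
\bL\big(g(s)e^{ik(\theta_1+\theta_2)}\big)=\frac{(z_1z_2)^k}{I_k}\int_0^1g\,v^k\,ds.
\]
Let $\mu=W(s)\,ds\,d\theta_1\,d\theta_2$, where $W$ is bounded above and below and has one-sided limits $W_\pm$ at $s=\frac12$. On the functions $g(s)e^{ik(\theta_1+\theta_2)}$, the operator $\bL$ has rank one, and the square of its norm is
\[
C_k=\frac1{I_k^2}\int_0^1u^{2k}W\,ds\int_0^1v^{2k}W^{-1}ds.
\]
These subspaces are mutually orthogonal, so $\|\bL\|^2_{L^2_\ess(\cs,\mu)}\ge\limsup C_k$.

We have $(\log u)'=a\,(\log(s(1-s)))'$ and $(\log v)'=(1-a)(\log(s(1-s)))'$. Both $u$ and $v$ therefore have a unique maximum at $s=\frac12$. On the two sides of that point they are constant multiples of $(4s(1-s))^{a_\pm}$ and $(4s(1-s))^{1-a_\pm}$, respectively. For $c>0$, the integral of $(4s(1-s))^{ck}$ over a one-sided neighborhood of $\frac12$ is asymptotic to $\frac14\sqrt{\pi/(ck)}$. With $q=W_+/W_-$, it follows that
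\[
\lim_{k\to\infty}C_k=\frac14\Big(\sum_\pm\frac{W_\pm}{\sqrt{2a_\pm}}\Big)\Big(\sum_\pm\frac{W_\pm^{-1}}{\sqrt{2-2a_\pm}}\Big)=\frac54+\frac{5(q-2)^2}{32\,q}.
\]
For the Leray-Levi measure, $W=\Phi(0,\zeta)^2/4\pi^2$ is continuous, so $q=1$. For surface measure,
\[
W=a\,r_1r_2\sqrt{r_1^2/s^2+r_2^2/(1-s)^2},
\]
so $q=4$. In both cases the limit is $45/32$. \qed

\begin{remark}
The lower bound just obtained exceeds $\frac54$ for every $q\ne2$. We do not know whether each strongly $\C$-convex hypersurface of class $C^{1,1}$ carries some specially adapted, possibly discontinuous, density for which the essential norm equals $\operatorname{ess\,sup}\kappa$. $\lozenge$
\end{remark}

\end{document}
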